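# A short proof of the Barlow–Zheng theorem on random conductances with Cauchy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlow and Zheng proved that, for $d\ge3$, the constant speed random walk among i.i.d. Cauchy-tailed conductances satisfies a quenched invariance principle on the time scale $n^2\log n$. We give a short proof. Like theirs, it starts from the invariance principle for the variable speed walk. Beyond that, it uses only reversibility, Nash's on-diagonal bound, and the first two moments of a truncated conductance. One further paragraph extends the theorem to $d=2$.

## 1. Introduction

Let $d\ge2$. Give the nearest-neighbour edges of $\mathbb Z^d$ i.i.d. conductances $\omega=(\mu_e)$, with law $\mathbb P$, such that

$$
\mu_e\in[1,\infty),\qquad \mathbb P(\mu_e\ge u)\sim\frac1{2du}\quad(u\to\infty).\tag{1}
$$

Put $\mu_x=\sum_{y\sim x}\mu_{xy}$. The *variable speed walk* $Y$ starts at $0$ and jumps from $x$ to $y\sim x$ at rate $\mu_{xy}$. Write $P_\omega$ and $E_\omega$ for its law and expectation, and $p_s(x,y)=p^\omega_s(x,y)$ for its transition probabilities. The *constant speed walk* $X$ has jump rates $\mu_{xy}/\mu_x$. It is the time change

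$$
X_t=Y_{S^{-1}(t)},\qquad S_t=\int_0^t\mu_{Y_s}\,ds .
$$

The following result holds for every i.i.d. law on $[1,\infty)$ and defines the constant $\sigma_V$. Here $W$ is a standard Brownian motion in $\mathbb R^d$.

**Theorem A** (Barlow–Deuschel [2, Theorem 1.1(a)]). *There is a constant $\sigma_V>0$ such that, for $\mathbb P$-a.e. $\omega$, the walk $Y$ does not explode and $(n^{-1}Y_{n^2v})_{v\ge0}$ converges in law under $P_\omega$ to $\sigma_VW$ as $n\to\infty$.*

We prove the following.

**Theorem 1.** *Let $d\ge2$ and assume (1). For $\mathbb P$-a.e. $\omega$:*

1. *$S_t/(t\log t)\to1$ in $P_\omega$-probability as $t\to\infty$;*
2. *under $P_\omega$, the process $(n^{-1}X_{n^2(\log n)v})_{v\ge0}$ converges in law in $D([0,\infty);\mathbb R^d)$ to $(\sigma_V/\sqrt2)\,W$.*

### Previous results

For $d\ge3$ this is the main result of Barlow and Zheng [3, Theorems 1 and 2]. Theirs is the only proof I know. Starting from Theorem A, they compute the first two quenched moments of a truncated clock. To do so they use:

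- Gaussian upper and lower bounds and Hölder continuity for $p_s$;
- a local limit theorem, which they first make uniform in both endpoints;
- estimates on Green functions, effective conductances and subcritical percolation clusters;
- covariance sums over quadruples of sites.

For tails of index $\alpha<1$ the limit is the fractional kinetics process. This is due to Barlow and Černý [1] for $d\ge3$ and to Černý [6] for $d=2$. Mourrat [10] and Gayrard and Švejda [7] gave other approaches to that regime for the related trap model.

### What is new

For $d\ge3$ we deduce Theorem 1 from Theorem A with none of the tools listed above. No lemma of [1] or [3] is assumed, and every estimate, including Nash's bound, is proved below. The proof is in Sections 2–4.

Section 5 adds the case $d=2$, which is not covered by [3] and which I have not seen elsewhere. That section alone uses one more result of [2].

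The proof cuts each conductance into three parts, at the levels $t/\log t$ and $t(\log t)^3$. For the low and high parts, estimates averaged over $\omega$ are summable along geometric sequences of times, so they hold for almost every $\omega$.

The middle part contributes $O(\log\log t/\log t)$ on average to $S_t/(t\log t)$, which just fails to be summable. The main new step is to split time at $t/(\log t)^\gamma$ for a small $\gamma>0$. Before that time, the averaged estimate has gained a factor $(\log t)^{-\gamma}$ and is summable. After it, Nash's crude bound loses only a small power of $\log t$, which we can afford.

The reduction to the clock $S$ and the use of truncation follow [1, 3]. The variance estimate in Lemma 2 is in the tradition of Kipnis and Varadhan [8], and uses the comparison of resolvents found in Mourrat [9, Section 5]. The environment seen from the walk was applied to heavy-tailed clocks in [10].

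## 2. Two classical facts

Constants $c,C\in(0,\infty)$ depend only on $d$ and the law of $\mu_e$.

**Nash's bound** [11, 5]. *For any conductances $\mu_e\ge1$,*

$$
p_s(x,y)=p_s(y,x)\le Cs^{-d/2}.\tag{2}
$$

*Proof.* Let $f\neq0$ be finitely supported with $\|f\|_1\le1$. Let $Q(f)=\sum_{\{y,z\}}(f(y)-f(z))^2$, the sum being over edges. Splitting Plancherel's integral at frequency $\rho>0$ gives $\|f\|_2^2\le C\rho^d+C\rho^{-2}Q(f)$. Choosing $\rho$ with $C\rho^d=\frac12\|f\|_2^2$ yields $Q(f)\ge c\|f\|_2^{2+4/d}$.

Kill the walk on leaving a finite set $\Lambda$. Its generator is then a finite symmetric matrix, so its kernel $p^\Lambda$ is symmetric. For $x\in\Lambda$, put $f_s=p_s^\Lambda(x,\cdot)$ and $\phi(s)=\|f_s\|_2^2$. Then

$$
\phi'(s)=-2\sum_{\{y,z\}}\mu_{yz}(f_s(y)-f_s(z))^2\le-2Q(f_s)\le-c\,\phi(s)^{1+2/d}.
$$

Hence $\phi(s)\le Cs^{-d/2}$, and Cauchy–Schwarz gives $p^\Lambda_{2s}(x,y)\le Cs^{-d/2}$. Let $\Lambda\uparrow\mathbb Z^d$. ∎

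**Reversibility.** Let $\tau_x\omega$ be the environment seen from $x$, and write $\langle F,G\rangle=\mathbb E[FG]$. The process $\tau_{Y_s}\omega$ is Markov, with semigroup

$$
T_sF(\omega)=\sum_xp^\omega_s(0,x)F(\tau_x\omega).
$$

We have $p_s^{\tau_{-x}\omega}(0,x)=p_s^\omega(-x,0)=p_s^\omega(0,-x)$, and $\mathbb P$ is translation invariant. So for $F,G$ both bounded or both nonnegative,

$$
\langle T_sF,G\rangle=\langle F,T_sG\rangle,\qquad\text{and in particular}\qquad \mathbb E\,T_sF=\mathbb EF.\tag{3}
$$

## 3. The three parts of the clock

For $m\ge1$ put

$$
\mu_x^{[m]}=\sum_{y\sim x}\min(\mu_{xy},m),\qquad S_t^{[m]}=\int_0^t\mu^{[m]}_{Y_s}\,ds .
$$

Integrating the tail (1) gives, for $1\le m\le m'$,

$$
\mathbb E\mu_0^{[m]}\sim\log m\ \ (m\to\infty),\qquad
\mathbb E\big[(\mu_0^{[m]})^2\big]\le Cm,\qquad
\mathbb E\big[\mu_0^{[m']}-\mu_0^{[m]}\big]\le C\log\frac{m'}m.\tag{4}
$$

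Fix $\theta>1$. **In this section and in Section 5, $t$ tends to infinity along the sequence $\theta^k$**, and is assumed large. Write $\ell=\log t=k\log\theta$. If $\xi_t(\omega)\ge0$ and $\delta>0$, then

$$
\mathbb E\xi_t=O(\ell^{-1-\delta})\quad\Longrightarrow\quad\xi_t\to0\quad\mathbb P\text{-a.s.},\tag{5}
$$

because $\sum_k\xi_{\theta^k}$ has finite mean.

The two truncation levels are

$$
a=t/\ell,\qquad b=\begin{cases}t\ell^3,&d\ge3,\\ t,&d=2.\end{cases}
$$

In both cases $\log(b/a)\le4\log\ell$ and $b\le t^{d/2}$. We treat in turn the three terms of

$$
S_t=S_t^{[a]}+\big(S_t^{[b]}-S_t^{[a]}\big)+\big(S_t-S_t^{[b]}\big).\tag{6}
$$

### The low part

**Lemma 2.** *For $\mathbb P$-a.e. $\omega$, $\;S^{[a]}_t/(t\ell)\to1$ in $L^2(P_\omega)$.*

*Proof.* Let $V=\mu_0^{[a]}-\mathbb E\mu_0^{[a]}$ and $f=\int_0^\infty e^{-s/t}\,T_sV\,ds$. Both are bounded functions of $\omega$. By (3), the process $\tau_{Y_s}\omega$ is stationary when $\omega$ has law $\mathbb P$, and $\langle V,T_sV\rangle=\mathbb E[(T_{s/2}V)^2]\ge0$. Therefore

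$$
\mathbb E E_\omega\Big[\big(S_t^{[a]}-t\,\mathbb E\mu_0^{[a]}\big)^2\Big]
=2\int_0^t(t-s)\langle V,T_sV\rangle\,ds\le6t\,\langle V,f\rangle.\tag{7}
$$

We bound $\langle V,f\rangle$ by comparison with simple random walk, using the nonnegative symmetric form

$$
\mathcal E(F,G)=\frac1t\langle F,G\rangle+\frac12\sum_{y\sim0}\langle F\circ\tau_y-F,\;G\circ\tau_y-G\rangle .
$$

By (3), for $h>0$,

$$
\frac1h\langle f,f-T_hf\rangle=\frac12\,\mathbb E\sum_x\frac{p_h(0,x)}h\,(f\circ\tau_x-f)^2 .
$$

Let $h\downarrow0$. Since $T_hf=e^{h/t}\int_h^\infty e^{-s/t}T_sV\,ds$, we have $(f-T_hf)/h\to V-f/t$ pointwise and boundedly. Also $p_h(0,y)/h\to\mu_{0y}\ge1$ for $y\sim0$. Fatou's lemma gives

$$
\mathcal E(f,f)\le\langle V,f\rangle .
$$

Next let $p^\circ$ be the kernel when all conductances equal $1$, and put $g(x)=\int_0^\infty e^{-s/t}p^\circ_s(0,x)\,ds$. The function $g$ is summable, and $0\le g\le C\ell$ by (2) and $p^\circ\le1$. It solves

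$$
g(x)/t-\sum_{y\sim x}\big(g(y)-g(x)\big)=\mathbf 1_{\{x=0\}}.
$$

Hence $w=\sum_xg(x)\,V\circ\tau_x$ solves $w/t-\sum_{y\sim0}(w\circ\tau_y-w)=V$. By translation invariance, $\mathcal E(w,F)=\langle V,F\rangle$ for every bounded $F$. It follows that

$$
0\le\mathcal E(f-w,f-w)=\mathcal E(f,f)-2\langle V,f\rangle+\langle V,w\rangle\le\langle V,w\rangle-\langle V,f\rangle .
$$

The centred variables $V$ and $V\circ\tau_x$ are independent when $|x|>1$. So by (4),

$$
\langle V,f\rangle\le\langle V,w\rangle=\sum_{|x|\le1}g(x)\langle V,V\circ\tau_x\rangle\le C\ell\,\mathbb E[V^2]\le C\ell a=Ct .
$$

Thus (7), divided by $(t\ell)^2$, is at most $C\ell^{-2}$. The lemma follows from (5) and $\mathbb E\mu_0^{[a]}\sim\ell$. ∎

### The middle part

Let $\kappa=\ell^{1/(4d)}$ and $B=\{x\in\mathbb Z^d:|x|^2\le\kappa t\}$. Since $\kappa\to\infty$, Theorem A gives

$$
P_\omega(Y\text{ leaves }B\text{ by time }t)\to0\qquad\mathbb P\text{-a.s.}\tag{8}
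$$

Put $Z_x=\mu_x^{[b]}-\mu_x^{[a]}\ge0$ and

$$
M_t(\omega)=\frac1{t\ell}\int_0^{2t}\sum_{x\in B}p_s(0,x)Z_x\,ds .
$$

The upper limit $2t$, rather than $t$, matters only in Section 5.

**Lemma 3.** *For $\mathbb P$-a.e. $\omega$, we have $M_t\to0$, and $(S_t^{[b]}-S_t^{[a]})/(t\ell)\to0$ in $P_\omega$-probability.*

*Proof.* By (4), $\mathbb EZ_0\le C\log\ell$ and $\mathbb E[Z_0^2]\le Cb\le Ct^{d/2}\le C|B|$. Write $M_t=M_t'+M_t''$, where $M_t'$ is the contribution of $s\le t/\kappa$.

For the early times, (3) gives

$$
\mathbb EM_t'\le\frac{\mathbb EZ_0}{\kappa\ell}\le C\,\ell^{-1-1/(4d)}\log\ell .
$$

For the late times, (2) and $|B|\le C(\kappa t)^{d/2}$ give

$$
M_t''\le\frac C\ell\Big(\frac\kappa t\Big)^{d/2}\sum_{x\in B}Z_x\le\frac{C\kappa^d}\ell\,\bar Z,
\qquad\text{where }\bar Z=\frac1{|B|}\sum_{x\in B}Z_x .
$$

Since $Z_x$ and $Z_y$ are independent when $|x-y|>1$,

$$
\mathbb E[\bar Z^2]\le(\mathbb EZ_0)^2+\frac{(2d+1)\,\mathbb E[Z_0^2]}{|B|}\le C(\log\ell)^2 .
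$$

Hence $\mathbb E[(M_t'')^2]\le C\ell^{-3/2}(\log\ell)^2$. Applying (5) to $M_t'$ and to $(M''_t)^2$ shows that $M_t\to0$ a.s.

Finally, for $\varepsilon>0$, Markov's inequality gives

$$
P_\omega\big(S_t^{[b]}-S_t^{[a]}>\varepsilon t\ell\big)\le P_\omega(Y\text{ leaves }B\text{ by time }t)+M_t/\varepsilon ,
$$

which tends to $0$ by (8). ∎

### The high part

Let $D$ be the set of endpoints of edges with $\mu_e>b$, and let

$$
H_t(\omega)=P_\omega(Y\text{ visits }D\text{ by time }t).
$$

If $Y$ avoids $D$ up to time $t$, then $S_t=S_t^{[b]}$.

**Lemma 4.** *For $\mathbb P$-a.e. $\omega$, $\;H_t\to0$.*

*Proof for $d\ge3$.* To visit $D$, the walk must start in $D$ or jump from $D^c$ to $D$. The expected number of jumps from $x$ to $y$ by time $t$ is $\mu_{xy}\int_0^tp_s(0,x)\,ds$. Summing over neighbours $x\notin D$, $y\in D$ gives

$$
H_t\le\mathbf 1_{\{0\in D\}}+\int_0^tT_sF\,ds,\qquad F=\sum_{y\sim0}\mu_{0y}\mathbf 1_{\{0\notin D,\;y\in D\}} .
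$$

If $0\notin D$ and $y\in D$, then $\mu_{0y}\le b$, while one of the other $2d-1$ edges at $y$ has conductance greater than $b$. By independence, (1) and (4),

$$
\mathbb EF\le\mathbb E\mu_0^{[b]}\cdot(2d-1)\,\mathbb P(\mu_e>b)\le C\ell/b .
$$

By (3), $\mathbb EH_t\le C(1+t\ell)/b\le C\ell^{-2}$. Now apply (5). ∎

The case $d=2$ is proved in Section 5.

## 4. Proof of Theorem 1

Fix $\omega$ for which Theorem A holds and Lemmas 2–4 hold for every $\theta=1+1/j$, $j\ge1$. Almost every $\omega$ has this property.

By (6), for each such $\theta$ we have $S_t/(t\log t)\to1$ in $P_\omega$-probability along $t=\theta^k$. The clock $S$ is increasing, and the ratio of consecutive values of $t\log t$ along this sequence tends to $\theta$. Therefore

$$
P_\omega\Big(\theta^{-2}\le\frac{S_t}{t\log t}\le\theta^2\Big)\to1
$$

as $t\to\infty$ through all real values. Letting $j\to\infty$ proves part 1.

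By part 1, $S_{n^2v}/(n^2\log n)\to2v$ in probability for each $v\ge0$. These functions of $v$ are continuous increasing bijections of $[0,\infty)$, and so is their limit. The convergence is therefore locally uniform, in probability. For the same reason their inverses

$$
A_n(v)=n^{-2}S^{-1}\big(n^2(\log n)v\big)
$$

converge to $v/2$ locally uniformly, in probability.

Put $Y^{(n)}(v)=n^{-1}Y_{n^2v}$. Since the limit of $A_n$ is deterministic, Theorem A shows that $(Y^{(n)},A_n)$ converges jointly in law. Composition is continuous at pairs of continuous paths (see [4, Section 14]). Hence

$$
n^{-1}X_{n^2(\log n)v}=Y^{(n)}(A_n(v))
$$

converges in law, as a process, to $(\sigma_VW_{v/2})_{v\ge0}$. This has the law of $(\sigma_V/\sqrt2)W$, which proves part 2. ∎

This completes the proof of the Barlow–Zheng theorem.

## 5. Dimension two

It remains to prove Lemma 4 for $d=2$, where $b=t$. We use the following on-diagonal lower bound [2, Theorem 1.2(c), with $x=y$ and $\eta=1/2$]. There are random variables $U_x$, $x\in\mathbb Z^2$, such that

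$$
\mathbb P(U_x\ge n)\le Ce^{-c\sqrt n},\qquad p_s(x,x)\ge c/s\quad\text{for }s\ge\max(U_x^2,1).
$$

*Proof of Lemma 4 for $d=2$.* By a union bound and Borel–Cantelli, almost surely $\max_{x\in B}U_x\le t^{1/4}$ for all large $t$. Then $\int_0^tp_s(x,x)\,ds\ge c\ell$ for every $x\in B$. The strong Markov property at the first visit to $x$ gives

$$
\int_0^{2t}p_s(0,x)\,ds\ \ge\ c\ell\,P_\omega(Y\text{ visits }x\text{ by time }t).
$$

Every $x\in D$ has $Z_x\ge b-a\ge t/2$. Summing over $x\in D\cap B$, we get

$$
P_\omega(Y\text{ visits }D\cap B\text{ by time }t)\le\frac C\ell\sum_{x\in B}\frac{Z_x}t\int_0^{2t}p_s(0,x)\,ds=CM_t .
$$

By Lemma 3 and (8), $H_t\to0$ almost surely. ∎

## References

1. M. T. Barlow and J. Černý, Convergence to fractional kinetics for random walks associated with unbounded conductances, *Probab. Theory Related Fields* **149** (2011), 639–673.
2. M. T. Barlow and J.-D. Deuschel, Invariance principle for the random conductance model with unbounded conductances, *Ann. Probab.* **38** (2010), 234–276.
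3. M. T. Barlow and X. Zheng, The random conductance model with Cauchy tails, *Ann. Appl. Probab.* **20** (2010), 869–889.
4. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
5. E. A. Carlen, S. Kusuoka and D. W. Stroock, Upper bounds for symmetric Markov transition functions, *Ann. Inst. H. Poincaré Probab. Statist.* **23** (1987), 245–287.
6. J. Černý, On two-dimensional random walk among heavy-tailed conductances, *Electron. J. Probab.* **16** (2011), 293–313.
7. V. Gayrard and A. Švejda, Convergence of clock processes on infinite graphs and aging in Bouchaud's asymmetric trap model on $\mathbb Z^d$, arXiv:1309.3066.
8. C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, *Comm. Math. Phys.* **104** (1986), 1–19.
9. J.-C. Mourrat, Variance decay for functionals of the environment viewed by the particle, *Ann. Inst. H. Poincaré Probab. Statist.* **47** (2011); arXiv:0902.0204.
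10. J.-C. Mourrat, Scaling limit of the random walk among random traps on $\mathbb Z^d$, *Ann. Inst. H. Poincaré Probab. Statist.* **47** (2011); arXiv:1001.2459.
11. J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* **80** (1958), 931–954.
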